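\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\tmax}{T_{\max}}
\newcommand{\intom}{\int_\Omega}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\setkomafont{title}{\normalfont\Large}
\title{Infinitely many blow-ups in a three-dimensional Keller--Segel system with logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}\noindent
The Neumann problem for
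\begin{align}\tag{$\star$}\label{star}
 \begin{cases}
  u_t=\Delta u-\nabla\cdot(u\nabla v)+\lambda(x)u-\mu u^2,\\
  \tau v_t=\Delta v-v+u
 \end{cases}
\end{align}
in a ball $\Omega\subset\R^3$ has global weak solutions for every $\mu>0$. For $\tau=1$ and small constant $\lambda$, these are known to become classical after some time.

We show that eventual smoothness fails for general growth rates. For each small constant $\mu>0$ we construct a smooth, radial, time-independent $\lambda$ with the following property: for $\tau=0$ and all small $\tau>0$, every positive radial initial datum of small mass leads to blow-up at an unbounded sequence of times. The solution becomes classical again between any two of them. This holds for every weak solution obtained from the standard regularization.

The proof rests on a blow-up criterion which also covers constant $\lambda$. A thin, heavy spherical shell collapses into the origin in finite time, and the damping destroys almost the whole population in the process. A suitable growth rate then turns the remainder into a new shell.

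\textbf{Key words:} chemotaxis; logistic source; finite-time blow-up; eventual smoothness\\
\textbf{MSC (2020):} 35B44 (primary); 35B65, 35B40, 35K55, 92C17 (secondary)
\end{abstract}

\section{Introduction}
How far can density-dependent mortality offset chemotactic aggregation? The standard model for this question is
\begin{align}\label{prob}
 \begin{cases}
  u_t=\Delta u-\nabla\cdot(u\nabla v)+\lambda(x)u-\mu u^2&\text{in }\Omega\times(0,\infty),\\
  \tau v_t=\Delta v-v+u&\text{in }\Omega\times(0,\infty),\\
  \partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\infty),\\
  u(\cdot,0)=u_0,\quad \tau v(\cdot,0)=\tau v_0&\text{in }\Omega,
 \end{cases}
\end{align}
where $\Omega\subset\R^n$ is bounded, $\mu>0$ and $\tau\ge0$. We first recall results for constant $\lambda$. Strong damping keeps all solutions classical: $\mu\ge\frac{n-2}n$ suffices if $\tau=0$ \cite{TW,KS}, and sufficiently large $\mu$ suffices in convex domains if $\tau>0$ \cite{W10}.

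Weak damping does not. Winkler found blow-up in parabolic--elliptic systems with degradation $-\mu u^\kappa$ for certain $\kappa<2$ \cite{W11,W18}, and the range was enlarged in \cite{BFL}. Fuest \cite{F} reached $\kappa=2$ for the J\"ager--Luckhaus variant with $n\ge5$ and $\mu<\frac{n-4}n$. Liu, Wang and Zhou \cite{LWZ} constructed blow-up solutions of a parabolic--elliptic system in $\R^3$ for all $\mu<\frac13$. Recently, Fuest, Lankeit and Mizukami \cite{FLM} made energy methods for blow-up available to fully parabolic systems with logistic source.

These theorems describe the first singularity. The evolution does not end there, because \eqref{prob} has global weak solutions for all $\mu>0$ \cite{TW,L}. It is therefore natural to ask whether singularities are confined to an initial period. Lankeit \cite{L} proved that they are in convex three-dimensional domains, provided $\tau=1$ and $\lambda$ is small. A four-dimensional counterpart is due to Tang, Zheng and Ke \cite{TZK}. To our knowledge, it has remained open whether eventual smoothness can fail in three dimensions when the growth rate is not small.

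For comparison, radial solutions of supercritical semilinear heat equations can blow up more than once \cite{M}, but in the setting of \cite{FMP} minimal continuations do so only finitely often. We show that \eqref{prob} can blow up infinitely often if $\lambda$ is allowed to depend on $x$. Such heterogeneous sources have been studied in \cite{BFL,BFLM,YF}, among others.

\paragraph{Main results.}
Let $\Omega\defs B_R(0)\subset\R^3$ and suppose that
\begin{align}\label{data}
 u_0\in C^0(\Ombar)\text{ is positive and radial},\qquad v_0\in W^{1,\infty}(\Omega)\text{ is nonnegative and radial}.
\end{align}
Conditions on $v_0$ are void if $\tau=0$. As in \cite{L}, we add the term $-\eta u^6$, $\eta\in(0,1)$, to the right-hand side of the first equation and denote the resulting global classical solution by $(u_\eta,v_\eta)$. A \emph{limit solution} is any limit of $(u_\eta,v_\eta)$ in $L^1_{\rm loc}(\Ombar\times[0,\infty))$ along a sequence $\eta\searrow0$. Limit solutions exist and are global weak solutions of \eqref{prob}, see Lemma~\ref{lm:ex}. They are the solutions to which the regularity theorem of \cite{L} refers.

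\begin{theorem}\label{th:main}
Let $R>0$. There is $\mu_0>0$ such that for every $\mu\in(0,\mu_0)$ one can find a radial function $\lambda\in C^\infty(\Ombar)$ and numbers $\tau_0,h_0,h_1>0$ with the following property. Let $\tau\in[0,\tau_0]$, and let $u_0,v_0$ satisfy \eqref{data} as well as
\[
 \intom u_0\le\mu^2\quad\text{and}\quad\intom v_0\le1 .
\]
Then for every limit solution $(u,v)$ of \eqref{prob} there are times $0=T_0<T_1<T_2<\dots$ such that for all $j\ge1$:
\begin{enumerate}
\item $T_j-T_{j-1}\ge2h_0$ and $T_{j+1}-T_j\le h_1$;
\item $(u,v)$ is classical in $\Ombar\times[T_{j-1}+h_0,T_j)$, and $\|u(\cdot,t)\|_{L^\infty(\Omega)}\to\infty$ as $t\nearrow T_j$;
\item $\intom u(\cdot,t)\ge1$ for some $t\in[T_{j-1}+h_0,T_j)$, but $\limsup_{t\nearrow T_j}\intom u(\cdot,t)\le\mu$.
\end{enumerate}
In particular, none of these solutions is eventually smooth or eventually bounded.
\end{theorem}

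Each of these singularities is the collapse of a shell. Given $\delta,\rho_0>0$, put
\[
 \Sigma\defs\{x: (1-\delta^2)\rho_0\le|x|\le(1+\delta^2)\rho_0\},\qquad N_0\defs\frac1{4\pi\rho_0}\int_\Sigma u_0 .
\]
We consider data for which, with constants $K,N_*,c_*$,
\begin{align}\label{shell}
 \begin{gathered}
 N_*\le N_0\le\frac{c_*}\mu,\qquad u_0\le\frac{KN_0^2}{\rho_0^2}\ \text{ in }\Sigma,\qquad \e^{-\sqrt{N_0}}\le\eps\le1,\\
 u_0\le1\ \text{ for }|x|\le(1-\delta^2)\rho_0,\qquad u_0\le\eps\ \text{ for }|x|\ge(1+\delta^2)\rho_0 .
 \end{gathered}
\end{align}
If $\tau>0$, we also require for some $H>0$ that
\begin{align}\label{prep}
 v_0\in C^2(\Ombar),\quad\partial_\nu v_0=0,\quad\|\Delta v_0-v_0+u_0\|_{L^\infty(\Omega)}\le1,\quad\|u_0\|_{C^{1/2}(\Ombar)}+\|\nabla v_0\|_{L^\infty(\Omega)}\le H .
\end{align}

\begin{theorem}\label{th:shell}
Let $R>0$ and $K\ge1$. There are $\delta,c_*,\rho_*\in(0,1)$ and $N_*,C>1$ such that the following holds. Let $\mu\in(0,1)$ and $\rho_0\in(0,\rho_*]$, and let $\lambda\in C^\infty(\Ombar)$ be radial with $|\lambda|\le3\rho_0^{-2}$. Assume \eqref{data} and \eqref{shell}. Suppose that either $\tau=0$, or \eqref{prep} holds and $\tau>0$ is small in terms of $R,K,\mu,\rho_0,H$. Then the classical solution of \eqref{prob} has maximal existence time $\tmax\le2\rho_0^2/N_0$, and
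\[
 \lim_{t\nearrow\tmax}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty,\qquad\limsup_{t\nearrow\tmax}\intom u(\cdot,t)\le C\eps .
\]
\end{theorem}

Theorem~\ref{th:shell} admits constant $\lambda$, and for small $\mu$ it applies to an open set of radial densities $u_0$. The mass that survives can be exponentially small in $\sqrt{N_0}$.

Theorem~\ref{th:main} has two restrictions. Our growth rate is nonconstant and changes sign, and $\tau$ has to be small. We do not decide whether recurrent blow-up occurs in three dimensions for constant $\lambda$ or for $\tau=1$.

\paragraph{Main ideas.}
Without damping, imploding shells were found by Herrero, Medina and Vel\'azquez \cite{HMV}, discussed further in \cite{BCKSV}, and shown to be radially stable by Collot, Ghoul, Masmoudi and Nguyen \cite{CGMN}. They are viscous Burgers shocks for the mass accumulation function of J\"ager and Luckhaus \cite{JL}, and they end in a Dirac mass.

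The following formal computation shows what quadratic damping does to them. A shell of mass $4\pi M$ and radius $\rho$ has surface density $\sigma=M/\rho^2$ and thickness of order $1/\sigma$. It obeys $\rho'\approx-\sigma/2$ and $M'\approx-\mu\sigma^2M/12$. Hence the scale-invariant mass $N=M/\rho$ satisfies
\[
 \frac{N'}N\approx\frac\sigma\rho\Big(\frac12-\frac{\mu N}{12}\Big),
\]
so that $N$ approaches $6/\mu$. The shell loses all its mass, yet it remains strongly supercritical at every scale. Our proof uses neither a profile nor spectral theory. We follow $\rho$ by an ordinary differential equation, control the variance of the shell by a pair-interaction identity, and control its tails by a barrier.

To repeat the collapse, we concentrate the growth in a thin annulus. A small population grows there until its own signal pulls it inward, and the departing shell empties the annulus behind it. After the collapse so little mass remains that the solution quickly becomes classical. For this step we adapt the argument of \cite{L} that a small $L^2$ norm persists. We never need uniqueness, or any description of the solution immediately after a singular time.

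Section~\ref{sec:pre} collects tools, and Section~\ref{sec:shell} proves Theorem~\ref{th:shell}. In Section~\ref{sec:growth} we construct $\lambda$ and show that small populations turn into shells. Section~\ref{sec:cycle} closes the cycle.

\section{Preliminaries}\label{sec:pre}
From now on $R$ is fixed, and all constants may depend on it. We assume $\mu\in(0,1)$ and $\tau\in[0,1]$, write $r=|x|$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$, and fix an even $\zeta\in C^\infty(\R;[0,1])$ with $\zeta=1$ on $[-1,1]$ and $\zeta=0$ outside $(-2,2)$.

Let $A\defs\Delta-1$ with Neumann conditions and $S(s)\defs\e^{sA}$. We use the usual smoothing estimates for the Neumann heat semigroup (cf.\ \cite[Lemma~1.3]{W10b}). In particular, for $1\le p\le q\le\infty$ and $s>0$,
\[
 \|S(s)f\|_q+s^{1/2}\|\nabla S(s)f\|_q+s\|AS(s)f\|_q\le Cs^{-\frac32(\frac1p-\frac1q)}\e^{-s/2}\|f\|_p .
\]

\begin{lemma}\label{lm:ex}
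Assume \eqref{data} and let $\lambda$ be smooth and radial.
\begin{enumerate}
\item Problem \eqref{prob} has a unique maximal classical solution on $[0,\tmax)$. It is radial with $u>0$ and $v\ge0$. If $\tmax<\infty$, then $u$ is unbounded.
\item The solutions $(u_\eta,v_\eta)$ are global. Every sequence $\eta\searrow0$ has a subsequence along which they converge in $L^1_{\rm loc}$ to a global weak solution.
\item If $(u_\eta,v_\eta)(\cdot,t_0)$ converges in $C^0\times W^{1,\infty}$, then $(u_\eta,v_\eta)$ converges to the classical solution issuing from the limit, locally uniformly on its interval of existence.
\item There is $C=C(\lambda,\mu)$ such that for $0\le s\le t\le s+1$,
\[
 \intom\ln u_\eta(\cdot,t)\ge\intom\ln u_\eta(\cdot,s)-C\Big(1+\intom u_\eta(\cdot,s)+\tau\intom v_\eta^2(\cdot,s)\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the standard local theory \cite{TW,W10}. Part (iii) follows from the variation-of-constants formula and Gronwall's lemma.

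For $\tau=1$ and constant $\lambda$, part (ii) is proved in \cite{L}. The proof uses only the following bounds on finite time intervals, which hold equally here. Integration of the first equation controls $\intom u_\eta$ and $\iint(\mu u_\eta^2+\eta u_\eta^6)$. The $L^6$ bound yields global existence. The second equation then controls $\iint(|\nabla v_\eta|^2+|\Delta v_\eta|^2)$. Testing the first equation with $\ln(1+u_\eta)$ controls $\iint\frac{|\nabla u_\eta|^2}{1+u_\eta}$ and $\iint(\mu u_\eta^2+\eta u_\eta^6)\ln(1+u_\eta)$. The Aubin--Lions and Vitali theorems conclude the argument.

For (iv), combine the first of these bounds with
\[
 \ddt\intom\ln u_\eta\ge-\frac14\intom|\nabla v_\eta|^2-\intom(|\lambda|+\mu u_\eta+\eta u_\eta^5),\qquad
 \frac\tau2\ddt\intom v_\eta^2+\intom|\nabla v_\eta|^2\le\frac14\intom u_\eta^2 .\qedhere
\]
\end{proof}

Until Lemma~\ref{lm:cycle}, $(u,v)$ denotes a classical solution. Small local masses will be converted into pointwise bounds by the next estimate.

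\begin{lemma}\label{lm:local}
For $L\ge1$ there is $C_0=C_0(L)$ with the following property. Let $a\in(0,1]$, $f\ge0$, $x_0\in\Ombar$, $D\defs B_a(x_0)\cap\Omega$ and $J\defs[(t_1-a^2)_+,t_1]\subset[0,\tmax)$. If $|\nabla v|\le L/a$ and $\lambda u\le La^{-2}u+f$ in $D\times J$, then
\[
 u(x_0,t_1)\le C_0\Big(a^{-3}\sup_{t\in J}\int_Du+a^2f+\sup_Du_0\Big).
\]
The last term can be omitted if $t_1>a^2$. Moreover, $a^{-3}\int_Du\le4\pi a^{-1}\int_{|r-|x_0||<a}u\dd r$.
\end{lemma}
\begin{proof}
We have $u_t\le\nabla\cdot(\nabla u-u\nabla v)+La^{-2}u+f$ with no flux through $\partial\Omega$. After rescaling to $a=1$, the claim is the local boundedness estimate for nonnegative subsolutions \cite[Chapter~VI]{Lieb}. The last inequality holds because any sphere meets $B_a(x_0)$ in area at most $4\pi a^2$.
\end{proof}

We introduce the mass accumulation function and two error terms:
\[
 w(r,t)\defs\int_0^rs^2u(s,t)\dd s,\qquad E\defs\Delta v+u=v+\tau v_t,\qquad \omega(r,t)\defs r^{-2}\int_0^rs^2E(s,t)\dd s .
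\]
With this notation,
\begin{align}\label{gauss}
 v_r=-\frac w{r^2}+\omega\qquad\text{and}\qquad\mathcal Lu\defs u_t-\Delta u+v_ru_r=(1-\mu)u^2-Eu+\lambda u .
\end{align}

\begin{lemma}\label{lm:E}
There is $C_E=C_E(R)$ such that
\[
 \|E\|_\infty\le C_E\Big(\int_0^Rru\dd r+\|\tau v_t\|_\infty\Big),\qquad
 |\omega|\le\min\big\{r\|E\|_\infty,\ C_E\big(w(R,t)+\|\tau v_t\|_\infty\big)\big\}.
\]
\end{lemma}
\begin{proof}
We have $v=(1-\Delta)^{-1}(u-\tau v_t)$, and the Green function is at most $C/|x-y|$. Newton's theorem therefore gives $|E(r)|\le C\int_0^R\frac{s^2u}{\max\{r,s\}}\dd s+2\|\tau v_t\|_\infty$. Both claims follow.
\end{proof}

The term $\tau v_t$ is handled by an estimate that does not depend on the length of the time interval.

\begin{lemma}\label{lm:tau}
Let $\tau>0$ and $a\in(0,1]$. Suppose that $\|u_0\|_{C^{1/2}}\le a^{-5/2}$, that $\|\nabla v_0\|_\infty\le a^{-1}$, and that on $[0,t]$,
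\[
 \|u\|_\infty\le a^{-2},\qquad\|u\|_2\le a^{-1/2},\qquad\|\lambda u\|_\infty\le a^{-4}.
\]
Then, with $C=C(R)$, we have $\|\nabla v(t)\|_\infty\le Ca^{-1}$, $\|u(t)\|_{C^{1/2}}\le Ca^{-5/2}$ and
\[
 \|\tau v_t(t)\|_\infty\le\|S(t/\tau)(Av_0+u_0)\|_\infty+C\tau^{3/16}a^{-2}.
\]
\end{lemma}
\begin{proof}
From $v(t)=S(t/\tau)v_0+\int_0^{t/\tau}S(s)u(t-\tau s)\dd s$ we get
\[
 \|\nabla v(t)\|_\infty\le Ca^{-1}+C\int_0^\infty\min\{s^{-1/2}a^{-2},s^{-5/4}a^{-1/2}\}\dd s\le Ca^{-1}.
\]
Thus $u_t-\Delta u=\nabla\cdot F_1+F_2$ with $|F_1|\le Ca^{-3}$ and $|F_2|\le Ca^{-4}$. Variation of constants over intervals of length at most $a^2$ first gives the $C^{1/2}$ bound. It then gives $\|u(t)-u(t')\|_\infty\le Ca^{-5/2}|t-t'|^{1/4}$.

If we put $u(t')\defs u_0$ for $t'<0$, then
\[
 \tau v_t(t)=S(t/\tau)(Av_0+u_0)+\int_0^\infty AS(s)\big(u(t-\tau s)-u(t)\big)\dd s .
\]
The integrand is bounded by $Cs^{-1}a^{-5/2}(\tau s)^{1/4}$ and also by $Cs^{-7/4}a^{-1/2}$. Splitting the integral at $s=a^2\tau^{-1/4}$ proves the last estimate.
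\end{proof}

\section{The collapse of a shell}\label{sec:shell}
In this section we assume \eqref{shell} and, if $\tau>0$, \eqref{prep}. The constants are fixed in the following order:
\begin{itemize}
\item $C_1=C_1(K)\ge1$, which is specified in Lemma~\ref{lm:barrier}, and $c_*\defs\frac1{10C_1}$;
\item a small $\delta\le10^{-3}$;
\item a large $N_*$ and a small $\rho_*\le\min\{\frac R4,\frac15\}$.
\end{itemize}
We write $O(\delta)$ for quantities bounded by $C\delta$, where $C$ depends only on $K$ and $R$.

To a radius $\rho=\rho(t)$ we associate
\begin{gather*}
 \chi\defs\zeta\Big(\frac r{2\rho}\Big),\qquad M\defs\int_0^R\chi ur^2\dd r,\qquad\sigma\defs\frac M{\rho^2},\qquad N\defs\frac M\rho,\\
 \ell\defs\frac{\delta\rho}{1+\mu N},\qquad y\defs\frac{r-\rho}\ell,\qquad\mathrm d\nu\defs\frac{ur^2\dd r}M .
\end{gather*}
The radius itself is defined by
\begin{align}\label{rho}
 \rho'=\sigma\Big(-\frac12+\frac1{40}\int y\,\zeta(y/2)\dd\nu\Big),\qquad\rho(0)=\rho_0 .
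\end{align}
The integral has modulus at most $4$, so
\begin{align}\label{speed}
 -0.6\,\sigma\le\rho'\le-0.4\,\sigma .
\end{align}
The right-hand side of \eqref{rho} is locally Lipschitz in $\rho$, and $\sigma\le C\rho\|u\|_\infty$. Hence $\rho$ exists on $[0,\tmax)$ and is positive and decreasing. Also $N_0\le N(0)\le N_0+1$.

The only assumption on the growth rate in this section is
\begin{align}\label{hyp}
 |\lambda u|\le3\rho^{-2}u+\eps .
\end{align}
For $|y|\ge1$ we put $d\defs|r-\rho|-\ell$ and define the barrier
\[
 \overline u\defs\zeta\Big(100\,\frac{r-\rho}\rho\Big)P+h,\qquad P\defs\frac{\sigma^2}{100}\,\e^{-\sigma d/10},\qquad
 h\defs\begin{cases}\rho^{-2},&r<\rho,\\ \eps\rho^{-2},&r>\rho.\end{cases}
\]
We shall propagate the inequalities
\begin{align}\label{boot}
 N\ge\frac{N_0}2,\qquad\|\tau v_t\|_\infty\le\rho^{-2},\qquad u\le C_1\sigma^2\ \text{ for }|y|\le1,\qquad u\le\overline u\ \text{ for }|y|\ge1 .
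\end{align}
They hold strictly at $t=0$, because $\mu N(0)\le2$ implies $|y|\le3\delta$ on $\Sigma$.

In Lemmata~\ref{lm:rates}--\ref{lm:closetau} we suppose that \eqref{hyp} and \eqref{boot} hold on $[0,t_1]\subset[0,\tmax)$, and all statements refer to this interval. Since $\sigma\ell=\delta N/(1+\mu N)\ge\delta N_*/4$, the quantities $\frac1N$, $\frac1{\sigma\ell}$ and $\rho$ are as small as we wish in comparison with $\delta$.

\begin{lemma}\label{lm:rates}
We have $u\le C_1\sigma^2$ in $\Omega$, and
\begin{align}\label{basic}
 \nu(\{|y|\ge2,\ r\le4\rho\})\le\delta,\qquad\|E\|_\infty\le\frac{\delta\sigma}\rho,\qquad|v_r|\le5\sigma\ \text{ for }r\le4\rho .
\end{align}
Moreover, $N_0\le N\le64\mu^{-2}$ and
\begin{gather}
 \frac{\sigma'}\sigma\le\frac{2\sigma}\rho,\qquad\Big|\frac{M'}M\Big|+\Big|\frac{\rho'}\rho\Big|+\Big|\frac{\sigma'}\sigma\Big|+\Big|\frac{\ell'}\ell\Big|=O(\delta)\frac\sigma\ell,\label{slow}\\
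 \ddt\int_0^R(1-\chi)ur^2\dd r\le C\eps\sigma+\int_0^R(1-\chi)\lambda ur^2\dd r .\label{outer}
\end{gather}
\end{lemma}
\begin{proof}
The first claim follows from $\overline u\le\sigma^2$. Integration of $\overline u$ bounds the measure in \eqref{basic} by $C(\e^{-\sigma\ell/10}+\frac1N)\le\delta$.

Outside $\frac\rho2\le r\le2\rho$ we have $u\le\rho^{-2}$. Lemma~\ref{lm:E} thus gives
\[
 \|E\|_\infty\le C(N+\rho^{-2})=C\Big(\rho^2+\frac1N\Big)\frac\sigma\rho\le\frac{\delta\sigma}\rho .
\]
The same pointwise bound shows $w/r^2\le4\sigma$ for $r\le4\rho$. Together with \eqref{gauss}, this completes the proof of \eqref{basic}.

Next,
\[
 M'=\int(\chi_t+\Delta\chi+v_r\chi_r)ur^2\dd r+\int\chi(\lambda u-\mu u^2)r^2\dd r .
\]
The first integrand is supported in $2\rho\le r\le4\rho$, where $u\le\eps\rho^{-2}$. Its integral is therefore at most $C\eps\sigma$ in modulus. The same computation with $1-\chi$ yields \eqref{outer}. By \eqref{hyp} and $\rho^{-2}=\frac\sigma{\rho N}$ we obtain
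\[
 \Big|\frac{M'}M+\frac\mu M\int\chi u^2r^2\dd r\Big|\le\frac{\delta\sigma}\rho .
\]
Since $\nu(\{|y|\le2\})\ge\frac12$, the Cauchy--Schwarz inequality gives the lower bound in
\[
 \frac\sigma{64\ell}\le\frac1M\int\chi u^2r^2\dd r\le C_1\sigma^2 .
\]
Using \eqref{speed} and $\frac1\ell\ge\frac{\mu N}\rho$, we arrive at
\[
 \frac\sigma\rho\,(0.3-C_1\mu N)\le\frac{N'}N\le\frac\sigma\rho\Big(1-\frac{\mu^2N}{64}\Big).
\]
As $C_1\mu N(0)\le0.2$, the bounds on $N$ follow. Finally, \eqref{slow} is a consequence of these estimates and the identity $\frac\sigma\rho+\mu\sigma^2=\frac{\delta\sigma}\ell$.
\end{proof}

The self-attraction of the shell keeps its mass away from the edges of the window $|y|\le1$.

\begin{lemma}\label{lm:var}
We have $\nu(\{|y|\ge\frac12,\ r\le4\rho\})=O(\delta)$.
\end{lemma}
\begin{proof}
Let $\varphi(y)\defs y^2\zeta(y/2)$ and $V\defs\int\varphi(y)\dd\nu$. Then $V(0)=O(\delta)$ and
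\[
 V'=\int\Big[\frac{\varphi''}{\ell^2}+\Big(\frac2r+v_r-\rho'-y\ell'\Big)\frac{\varphi'}\ell+(\lambda-\mu u)\varphi\Big]\dd\nu-\frac{M'}MV .
\]
Let $\hat\nu$ be the restriction of $\nu$ to $\{|y|\le2\}$, normalized to a probability measure in the variable $y$. Denote its mean by $\bar y$ and its distribution function by $Z$. By Lemma~\ref{lm:rates}, replacing $\nu$ by $\hat\nu$ in the integrals below causes errors $O(\delta)$. Moreover, $v_r=-\sigma(Z+O(\delta))$ for $|y|\le2$, and $|v_r|\le5\sigma$ for $|y|\le4$. We drop the term $-\mu u\varphi$ and use \eqref{rho}, \eqref{hyp} and \eqref{slow}. This gives
\[
 V'\le\frac\sigma\ell\Big(-\int y(2Z-1)\dd\hat\nu-\frac{\bar y^2}{20}+O(\delta)\Big).
\]
Since $|y-y'|\le4$ on the support of $\hat\nu\otimes\hat\nu$,
\[
 \int y(2Z-1)\dd\hat\nu=\frac12\iint|y-y'|\dd\hat\nu\dd\hat\nu\ge\frac18\iint(y-y')^2\dd\hat\nu\dd\hat\nu=\frac14\int(y-\bar y)^2\dd\hat\nu .
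\]
Hence $V'\le\frac\sigma\ell(-\frac V{20}+O(\delta))$, and so $V=O(\delta)$. Combined with \eqref{basic}, this proves the claim.
\end{proof}

We can now recover the pointwise bounds in \eqref{boot} with strict inequality.

\begin{lemma}\label{lm:barrier}
If $C_1$ is suitably chosen, then $u<C_1\sigma^2$ for $|y|\le1$ and $u<\overline u$ for $|y|\ge1$.
\end{lemma}
\begin{proof}
Fix $t\in(0,t_1]$ and a point with $|y|\le1$. We apply Lemma~\ref{lm:local} with $a=1/\sigma(t)$. By \eqref{speed} and \eqref{slow}, during $[(t-a^2)_+,t]$ the function $\sigma$ changes by at most a factor $2$, $\rho$ moves by at most $2a\ll\ell$, and the relative change of $\ell$ is arbitrarily small. The cylinder in Lemma~\ref{lm:local} therefore lies in $\{|y|\le2\}$, and we can take $L=10$ and $f=1$. We obtain $u\le C(1+K)\sigma^2$ with $C=C(R)$. We choose $C_1>C(1+K)$.

If $|y|=1$, the cylinder lies in $\{\frac12\le|y|\le2\}$, where $u_0\le1$. Lemma~\ref{lm:var} then gives $u\le O(\delta)\sigma^2<\frac{\sigma^2}{100}\le\overline u$.

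It remains to show that $u$ cannot first touch $\overline u$ at a point with $|y|>1$. At such a point $\mathcal Lu\ge\mathcal L\overline u$. This is also true at $r=0$ and $r=R$, where $\overline u$ is locally constant in space. On the other hand, \eqref{gauss}, \eqref{hyp} and \eqref{basic} show
\begin{align}\label{touch}
 \mathcal Lu\le\overline u\Big(\overline u+\frac{2\delta\sigma}\rho\Big)+\eps .
\end{align}
By \eqref{speed}, and since $h\le\frac\sigma{\rho N}$ and $\eps\le\rho^2h$,
\begin{align}\label{slack}
 \mathcal Lh-h\Big(h+\frac{2\delta\sigma}\rho\Big)-\eps\ge\frac{\sigma h}{2\rho}\ge\frac{\eps N}{2\rho^4}.
\end{align}

First let $|r-\rho|\le\frac\rho{100}$. By Lemma~\ref{lm:var}, $v_r=O(\delta)\sigma$ on the inner side of the shell, and $v_r\le(-0.98+O(\delta))\sigma$ on the outer side. In view of \eqref{speed} and \eqref{slow}, on both sides
\[
 d_t+v_rd_r\le(-0.38+O(\delta))\sigma,\qquad\sigma'd\le0.02\,\sigma^2,\qquad\Delta P\le(0.01+\delta)\sigma^2P .
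\]
Consequently
\[
 \mathcal LP\ge(0.026-O(\delta))\sigma^2P\ge\frac{\sigma^2}{50}P\ge P\Big(P+2h+\frac{2\delta\sigma}\rho\Big).
\]
Adding \eqref{slack}, we see that $\mathcal L\overline u$ exceeds the right-hand side of \eqref{touch}.

Now let $\frac\rho{100}\le|r-\rho|\le\frac\rho{50}$. Here $d\ge\frac\rho{200}$. All terms containing $P$, both in $\mathcal L\overline u$ and in \eqref{touch}, are bounded by
\[
 C\sigma^4N\e^{-N/2000}=C\rho^{-4}N^5\e^{-N/2000}.
\]
This is less than $\frac{\eps N}{2\rho^4}$, because $\eps\ge\e^{-\sqrt N}$. So \eqref{slack} prevails again. Elsewhere $\overline u=h$, and \eqref{slack} applies directly. In each case we reach a contradiction.
\end{proof}

\begin{lemma}\label{lm:closetau}
If $\tau>0$, then $\|\tau v_t\|_\infty\le1+C_2\tau^{3/16}\rho^{-2}$ with $C_2=C_2(K,\mu,\rho_0,H)$.
\end{lemma}
\begin{proof}
In this proof $C$ has the same dependencies as $C_2$. By Lemma~\ref{lm:rates}, $u\le C\rho^{-2}$ everywhere. Since $u\le\rho^{-2}$ for $r\ge2\rho$, we also have $\intom u^3\le C\rho^{-3}+\rho^{-2}\intom u^2$. Therefore
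\[
 \ddt\intom u^2\le\intom u^3-\intom Eu^2+2\intom\lambda u^2\le C\rho^{-3}+\frac\sigma{10\rho}\intom u^2 .
\]
By \eqref{speed}, $Y\defs\rho\intom u^2$ satisfies $Y'\le C\rho^{-2}-0.3\frac\sigma\rho Y$. As $\frac\sigma\rho\ge\rho^{-2}$, we conclude that $Y\le C$. Because $\rho$ decreases, Lemma~\ref{lm:tau} applies on $[0,t]$ with $a=\rho(t)/C$.
\end{proof}

We summarize these estimates in the form needed later.

\begin{lemma}\label{lm:collapse}
Let $\tau$ be small in terms of $K,\mu,\rho_0,H$, and suppose that \eqref{hyp} holds on $[0,T)$ for some $T\le\tmax$. Then the conclusions of Lemmata~\ref{lm:rates}--\ref{lm:closetau} hold on $[0,T)$, and
\begin{align}\label{time}
 T-t\le\frac{2\rho^2(t)}{N_0}\quad\text{for }t\in[0,T),\qquad\int_0^T\sigma\dd t\le3\rho_0 .
\end{align}
If $T=\tmax$, then $\rho\to0$, $M\to0$ and $\|u\|_\infty\to\infty$ as $t\nearrow\tmax$.
\end{lemma}
\begin{proof}
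Take $C_2\tau^{3/16}\le\frac12$. By the preceding lemmata, all inequalities in \eqref{boot} are strict as long as they hold. They therefore persist on $[0,T)$. From \eqref{speed} we get $(\rho^2)'\le-0.8N_0$ and $\sigma\le-3\rho'$, which proves \eqref{time}.

If $T=\tmax$, then $\tmax$ is finite and $u$ is unbounded. Since $u\le C(\mu)\rho^{-2}$, this forces $\rho\to0$. It follows that $M\le64\mu^{-2}\rho\to0$ and $\|u\|_\infty\ge cN_0\rho^{-2}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shell}]
Condition \eqref{hyp} holds on $[0,\tmax)$ because $\rho\le\rho_0$. Thus Lemma~\ref{lm:collapse} applies. We have $\int(1-\chi)u_0r^2\dd r\le C\eps$ and $\|\lambda\|_\infty\tmax\le1$. By \eqref{outer} and \eqref{time}, $\int(1-\chi)ur^2\dd r\le C\eps$ up to $\tmax$. Since $M\to0$, the theorem follows.
\end{proof}

\section{A growth rate that produces shells}\label{sec:growth}
We use the absolute constants
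\[
 m_2\defs4000,\qquad p_0\defs10^{-6},\qquad\Theta\defs10\ln(m_2/p_0),\qquad m_3\defs\e^{2\Theta}.
\]
A large absolute constant $B>4$ will be fixed in Lemma~\ref{lm:grow}, and we set $m_*\defs(1+32\e^{2B+3})m_3+2$. Choose $g\in C^\infty(\R;[-\frac18,2])$ with
\begin{gather*}
 g=2\text{ on }[-3,3],\qquad g\le\tfrac14\text{ outside }(-4,4),\qquad g\ge\tfrac14\text{ on }[-B,B],\\
 g=0\text{ on }(-\infty,-B-1],\qquad g\ge0\text{ on }(-\infty,B+1],\qquad g=-\tfrac18\text{ on }[B+2,\infty).
\end{gather*}
Lemma~\ref{lm:cons} will provide a constant $K$ depending only on $m_*$ and $R$. For this $K$ we take the constants of Section~\ref{sec:shell}. We then fix $r_0\in(0,\rho_*]$ with $C_Er_0^2m_*\le\frac1{200}$ and put
\begin{align}\label{lambda}
 k\defs\mu^{-1/7},\qquad\lambda\defs k^2g\big(k(r-r_0)\big)-3,\qquad\eps\defs k^{-11}.
\end{align}
From now on $k$ is large, $o(1)$ refers to $k\to\infty$, and $\tau$ is small in terms of $k$. Unless stated otherwise, constants $C$ may depend on $B$ and $r_0$, but not on $k$, $\tau$ or the solution.

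We call a positive radial classical solution \emph{dormant} at time $0$ if $\|u_0\|_\infty\le k^{-4}$ and, in the case $\tau>0$, also
\begin{align}\label{dormant}
 \text{\eqref{prep} holds with }H=H_0(k),\qquad\|Av_0+u_0\|_\infty\le\tfrac12,\qquad\intom v_0\le k^2 .
\end{align}
The number $H_0(k)$ will come from Lemma~\ref{lm:smooth}. In this section the solution is dormant at time $0$.

We work in the variables
\[
 \xi\defs k(r-r_0),\qquad\theta\defs k^2t,\qquad U\defs\frac{r^2u}{k^2r_0^2},\qquad W\defs\frac w{kr_0^2},\qquad b\defs\frac{v_r}k=-\frac{r_0^2}{r^2}W+\frac\omega k .
\]
Then $W_\xi=U$. We write $I(\varphi)\defs\int\varphi U\dd\xi$ and $m\defs I(1)$, and a dot denotes $\frac{\mathrm d}{\mathrm d\theta}$. For $\varphi=\varphi(\xi)$,
\begin{align}\label{test}
 \dot I(\varphi)=I\Big(\varphi''+\Big(b+\frac2{kr}\Big)\varphi'+\Big(g-\frac{3+\mu u}{k^2}\Big)\varphi\Big)-\varphi'U\big|_{r=R}.
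\end{align}
If $\varphi$ has corners, $\varphi''$ is read as a measure. In particular, $\dot m\le I(g)\le2m$, and $m(0)=o(1)$.

The inequalities to be propagated are now
\begin{align}\label{boot2}
 m\le m_*,\qquad\|\tau v_t\|_\infty\le2,\qquad u\le1\ \text{ for }r\le\frac{r_0}2 .
\end{align}

\begin{lemma}\label{lm:cons}
The first two inequalities in \eqref{boot2} imply $|\omega|\le\frac k{100}$. As long as all three hold,
\[
 |b|\le4m+\tfrac1{50},\qquad u\le Kk^2,\qquad\|\tau v_t\|_\infty\le1,
\]
where $K=K(m_*,R)\ge1$. If $\tau>0$, then also $\|u\|_{C^{1/2}}+\|\nabla v\|_\infty\le H(k)$.
\end{lemma}
\begin{proof}
The bound on $\omega$ follows from Lemma~\ref{lm:E} and the choice of $r_0$. It implies the bound on $b$, since $w/r^2\le r_0$ for $r\le\frac{r_0}2$. We have $\int_{r_0/4}^Ru\dd r\le16km_*$. So Lemma~\ref{lm:local} with $a=1/k$ gives $u\le Kk^2$, with $K$ independent of $r_0$. The remaining claims follow from Lemma~\ref{lm:tau} and \eqref{dormant}.
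\end{proof}

Let $\theta_1$ be the first time at which $m=\frac1{50}$. Let $\theta_2$ be the first time at which $W(B,\cdot)=m_2$, and put $\theta_3\defs\theta_2+300\ln k$. We also set $z\defs I(\sech)$ and $C_B\defs2\cosh(B+2)$, so that $I(g_+)\le C_Bz$.

\begin{lemma}\label{lm:grow}
As long as \eqref{boot2} holds and $\theta\le\theta_1$, we have $\dot z\ge z/2$. Unless \eqref{boot2} fails earlier, $\theta_1\le2\ln\frac1{z(0)}$ and $\theta_2\le\theta_1+\Theta$. Up to time $\theta_2$ we have $m\le m_3$.
\end{lemma}
\begin{proof}
For $\varphi=\sech$ we have $|\varphi'|\le\varphi$ and $\varphi''+g\varphi=(1-2\varphi^2+g)\varphi\ge0.85\,\varphi$. The term $\frac{2\varphi'}{kr}$ is nonnegative for $r\le r_0$ and is $o(1)\varphi$ for $r\ge r_0$. The boundary term in \eqref{test} is nonnegative. Since $|b|\le0.1$ before $\theta_1$, we get $\dot z\ge z/2$. As $z\le m$, this bounds $\theta_1$.

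Next we bound $z(\theta_1)$ from below, independently of $B$. We have both $\dot m\le C_Bz$ and $\dot m\le\frac m4+60z$. The first inequality gives $m\le m(0)+2C_Bz$. Choose $S_B$ with $2C_B\e^{-S_B/4}\le1$. Since $m(0)=o(1)$ and $\dot m\le2m$, we have $\theta_1>S_B$. Integrating the second inequality over $[\theta_1-S_B,\theta_1]$ yields
\[
 \tfrac1{50}\le\e^{S_B/4}\big(m(0)+2C_B\e^{-S_B/2}z(\theta_1)\big)+240z(\theta_1)\le o(1)+241z(\theta_1).
\]
Hence $z(\theta_1)\ge2p_0$.

Now let $p\defs I(\zeta(2\xi/B))$. If $\sech(B/2)\le p_0$, then $p(\theta_1)\ge p_0$. Before $\theta_2$, the mass in $[-B,B]$ is at most $m_2$, and $|b|\le2m_2+1$ there. By \eqref{test},
\[
 \dot p\ge\frac p5-\frac{C'm_2^2}B
\]
with an absolute constant $C'$. We fix $B$ so large that also $C'm_2^2/B\le p_0/10$. Then $\dot p\ge p/10$ on $[\theta_1,\theta_2]$. Since $p\le W(B,\cdot)$, this gives $\theta_2\le\theta_1+\Theta$. Finally, $m\le m_3$ follows from $\dot m\le2m$.
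\end{proof}

Once the population is this heavy, its own signal sweeps the annulus clean. The next lemma does not need smallness near the origin, so we can also use it while the shell collapses.

\begin{lemma}\label{lm:flush}
Suppose that \eqref{boot2} holds up to $\theta_2$. Let $\theta_4\in[\theta_2,\theta_2+k^{3/2}]$, and suppose that $m\le m_*$, $\|\tau v_t\|_\infty\le2$ and $u\le k^7$ on $[\theta_2,\theta_4]$. Then $1000\le m\le m_*-1$ on this interval, and
\[
 u\le k^{-14}\qquad\text{for }\xi\ge-B-1\text{ and }\theta_3\le\theta\le\theta_4 .
\]
\end{lemma}
\begin{proof}
We have $b\le-\frac W2+\frac1{100}$ for $\xi\le B+2$. The test functions below satisfy $|\varphi'|\le\e^\xi$. Hence the region $r\le\frac{r_0}2$ contributes at most $k^{-100}$ to $I(\frac{2|\varphi'|}{kr})$, while $\frac2{kr}=o(1)$ elsewhere.

Let $Q\defs I((1-\e^{\xi-B-1})_+)$. Then $Q(\theta_2)\ge\frac{m_2}2$ and $Q\le W(B+1,\cdot)\le m$. The corner of this test function is convex, $g\ge0$ on its support, and $\mu u\le1$. So
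\[
 \dot Q\ge\int_{\xi<B+1}\e^{\xi-B-1}\Big(\frac W2-2\Big)\dd W-4k^{-2}Q-k^{-100}.
\]
Both factors in the integrand are increasing in $\xi$. By Chebyshev's integral inequality, the integral is nonnegative whenever $W(B+1,\cdot)\ge8$. Thus $m\ge Q\ge\frac{m_2}4=1000$ on $[\theta_2,\theta_4]$.

Next let $\varphi\defs\min\{1,\e^{\xi-B-2}\}$ and $q\defs I(\varphi)$. This corner is concave, so $\dot q\le I(\kappa\varphi)+k^{-100}$, where $\kappa\defs4-\frac W2$ for $\xi<B+2$ and $\kappa\defs-\frac18$ for $\xi>B+2$. In particular, $\kappa\le4$ everywhere and $\kappa\le-\frac18$ where $W\ge10$. The set $\{W<10\}$ is an initial interval carrying at most $\frac1{100}$ of the mass. As $\varphi$ is nondecreasing, this set contributes at most $\frac q{100}$ to $q$. Therefore
\[
 \dot q\le\Big(\frac4{100}-\frac{99}{800}\Big)q+k^{-100}\le-\frac q{16}+k^{-100},\qquad q(\theta_2)\le m_3 .
\]
Since $\dot m\le I(g_+)\le2\e^{2B+3}q$, we obtain $m\le m_*-1$. Moreover, $q\le k^{-17}$ for $\theta\ge\theta_3-1$. For $r\ge\frac{r_0}2$ we have $|b|\le4m_*+1$. So Lemma~\ref{lm:local} with $a=1/k$ gives $u\le Ck^{-15}$ for $\xi\ge-B-1$ and $\theta\ge\theta_3$.
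\end{proof}

It remains to see that hardly any mass has reached the interior by then.

\begin{lemma}\label{lm:born}
The solution exists and satisfies \eqref{boot2} up to $t_3\defs k^{-2}\theta_3$. At that time it fulfills \eqref{shell} with $\rho_0=r_0$, $\eps=k^{-11}$ and $500kr_0\le N_0\le m_*kr_0$. If $\tau>0$, it also fulfills \eqref{prep} with $H=H(k)$.
\end{lemma}
\begin{proof}
Suppose that \eqref{boot2} holds on $[0,\theta]$ with $\theta\le\theta_3$. Put $\xi_R\defs k(R-r_0)$ and $\psi(\xi)\defs\e^{-\xi/8}+\e^{(\xi-2\xi_R)/8}$. For $\xi\le\xi_R$ we have
\[
 -\tfrac18\psi\le\psi'\le0,\qquad\psi''=\tfrac1{64}\psi,\qquad\psi\le2\e^{-\xi/8},\qquad\psi'(\xi_R)=0 .
\]
For $s\in[0,\theta]$ define
\[
 \varphi(\xi,s)\defs\min\big\{1,\ \e^{\Gamma(s)-\sqrt k/8}\psi(\xi)\big\},\qquad\Gamma(s)\defs\int_s^\theta\Big(\frac1{64}+\frac{\|b\|_\infty}8\Big).
\]
Then $\varphi_s+\varphi_{\xi\xi}+(b+\frac2{kr})\varphi_\xi\le0$ in the sense of measures, and so
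\[
 \frac{\mathrm d}{\mathrm ds}I(\varphi)\le I(g_+\varphi)\le C\e^{\Gamma(s)-\sqrt k/8}I(g_+).
\]
Let $\theta'\defs\min\{\theta,\theta_1\}$. For $s\le\theta'$, Lemmata~\ref{lm:cons} and \ref{lm:grow} give
\[
 I(g_+)\le C_B\e^{-(\theta'-s)/2}\quad\text{and}\quad\Gamma(s)\le\tfrac14(\theta'-s)+C\ln k .
\]
The remaining interval $[\theta',\theta]$ has length at most $C\ln k$, and on it $\Gamma\le C\ln k$ and $I(g_+)\le2m_*$. Since $\varphi(\xi,\theta)=1$ for $\xi\le-\sqrt k$, we conclude that
\[
 W(-\sqrt k,\theta)\le m(0)+k^C\e^{-\sqrt k/8}\le Ck^{-5}.
\]
Thus the mass in $\{r\le r_0-k^{-1/2}\}$ is at most $Ck^{-4}$ throughout $[0,\theta]$. Lemma~\ref{lm:local} with $a=1/k$ gives $u\le C/k$ for $r\le r_0-2k^{-1/2}$.

Together with Lemmata~\ref{lm:cons}--\ref{lm:flush}, this shows that all inequalities in \eqref{boot2} remain strict and that $u$ remains bounded. Hence \eqref{boot2} holds up to $\theta_3$, and $\theta_3$ is finite.

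At that time $u\le1$ for $r\le(1-\delta^2)r_0$, and $u\le k^{-14}\le\eps$ for $r\ge(1+\delta^2)r_0$. The mass outside $\Sigma$ is $o(1)$, and $1000\le m\le m_*$. This gives the bounds on $N_0$. They imply $N_*\le N_0\le c_*k^7$, $\eps\ge\e^{-\sqrt{N_0}}$ and $u\le Kk^2\le KN_0^2/r_0^2$. Finally, \eqref{prep} follows from Lemma~\ref{lm:cons}.
\end{proof}

\section{Closing the cycle: recurrent blow-up}\label{sec:cycle}
We keep the choices \eqref{lambda}. The growth rate is too large for Theorem~\ref{th:shell} to apply directly. However, Lemma~\ref{lm:flush} keeps the growth region almost empty until the shell is very small.

\begin{lemma}\label{lm:cycle}
If the solution is dormant at time $0$, then $t_3<\tmax\le t_3+C/k$. Moreover, $\|u\|_\infty\to\infty$ as $t\nearrow\tmax$, and
\[
 \limsup_{t\nearrow\tmax}\intom u\le\tfrac12k^{-10},\qquad\sup_{t<\tmax}\intom v\le k^2 .
\]
\end{lemma}
\begin{proof}
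By Lemma~\ref{lm:born}, we may start the construction of Section~\ref{sec:shell} at time $t_3$. We claim that \eqref{hyp} holds on $[t_3,\tmax)$. Once $\rho\le1/k$ this is automatic, because $|\lambda|\le3k^2$. While $\rho\ge1/k$, it is enough to know that
\begin{align}\label{empty}
 k^2|g|u\le\eps\quad\text{and}\quad m\le m_* .
\end{align}
Both inequalities are strict at $t_3$. Suppose that they hold on $[t_3,t]$ and that $\rho(t)\ge1/k$. Then Lemma~\ref{lm:collapse} gives $t-t_3\le C/k$, and on this interval
\[
 \|\tau v_t\|_\infty\le1+C_2\tau^{3/16}k^2\le2,\qquad u\le C_1\sigma^2\le C_1(kr_0^2m_*)^2k^4\le k^7 .
\]
So Lemma~\ref{lm:flush} applies with $\theta_4=k^2t$. It yields $k^2|g|u\le2k^{-12}<\eps$ and $m\le m_*-1$. By continuity, \eqref{empty} persists while $\rho\ge1/k$, and the claim follows.

Lemma~\ref{lm:collapse} now gives the bound on $\tmax$, the blow-up, and $M\to0$. While $\rho\ge1/k$ we have $\lambda u\le\eps$. Afterwards $\lambda\le2k^2$, and by \eqref{time} at most time $k^{-2}$ remains. Thus \eqref{outer} and \eqref{time} give
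\[
 \int(1-\chi)ur^2\dd r\le C\eps=Ck^{-11}\quad\text{up to }\tmax .
\]
For the same reason $\intom u\le Ck\le k^2$ on $[0,\tmax)$. The bound on $\intom v$ follows from $\tau\ddt\intom v=\intom u-\intom v$.
\end{proof}

To pass the singularity we return to the approximate solutions. Only their mass is needed.

\begin{lemma}\label{lm:smooth}
Let $(u,v)$ be a limit solution, and put $h\defs k^{-2}$. Suppose that for some $t_0\ge0$, along the defining sequence,
\begin{align}\label{restart}
 \limsup_{\eta\searrow0}\intom u_\eta(\cdot,t_0)\le k^{-10},\qquad\limsup_{\eta\searrow0}\intom v_\eta(\cdot,t_0)\le k^2 .
\end{align}
Then $(u,v)$ is classical on $(t_0+4h,t_0+5h]$ and dormant at time $t_0+5h$. At that time $(u_\eta,v_\eta)\to(u,v)$ in $C^0\times W^{1,\infty}$.
\end{lemma}
\begin{proof}
We shift $t_0$ to $0$ and take $\eta$ small. Since $\lambda\le2k^2$ and $\mu=k^{-7}$, integration of the first equation gives
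\[
 \sup_{[0,5h]}\intom u_\eta\le Ck^{-10},\qquad\int_0^{5h}\!\intom u_\eta^2\le Ck^{-3}.
\]
It follows that $\intom v_\eta\le k^2+o(1)$ on $[0,5h]$ as $\eta\searrow0$.

The norm of $\nabla S(s)\colon L^2\to L^5$ is at most $Cs^{-19/20}\e^{-s/2}$, which is integrable. If $\tau>0$ is small, then also $\|\nabla S(t/\tau)v_\eta(0)\|_5\le1/k$ for $t\ge h$. Young's convolution inequality, or elliptic regularity if $\tau=0$, therefore yields
\[
 \int_h^{2h}\big(\|u_\eta\|_2^2+\|\nabla v_\eta\|_5^2\big)\le Ck^{-3}\le h .
\]
So both norms are at most $1$ at some time $t_\eta\in[h,2h]$.

After $t_\eta$, as long as $\|u_\eta\|_2\le\e^9$, we have $\|\nabla v_\eta\|_5\le C$. The Gagliardo--Nirenberg inequality then gives
\[
 \ddt\|u_\eta\|_2^2\le-2\|\nabla u_\eta\|_2^2+2\|u_\eta\|_{10/3}\|\nabla v_\eta\|_5\|\nabla u_\eta\|_2+4k^2\|u_\eta\|_2^2\le(C+4k^2)\|u_\eta\|_2^2 .
\]
Hence $\|u_\eta\|_2<\e^9$ and $\|\nabla v_\eta\|_5\le C$ on all of $[t_\eta,5h]$.

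Put $f(s)\defs\e^{-2k^2s}\|u_\eta(2h+s)\|_\infty$ for $s\in(0,3h]$. Variation of constants on $[\frac s2,s]$ shows
\[
 f(s)\le Cs^{-3/2}k^{-10}+C\int_{s/2}^s(s-s')^{-4/5}f(s')\dd s' .
\]
We multiply by $s^{3/2}$, take the supremum over $s$, and absorb the integral, which is possible since $h$ is small. This gives $\|u_\eta\|_\infty\le Ck^{-7}\le k^{-4}$ on $[3h,5h]$.

As in Lemma~\ref{lm:tau}, we next bound $\|\nabla v_\eta\|_\infty$ on $[\frac72h,5h]$. The contribution of $v_\eta(3h)$ is harmless because $h/\tau$ is large. We then bound $\|u_\eta\|_{C^{1/2}}$ on $[4h,5h]$. The sum of the two bounds is a number $H_0(k)$ independent of $\eta$, $\tau$ and the data. For fixed $\tau$, Schauder estimates now give convergence to a classical solution in $C^{2,1}_{\rm loc}(\Ombar\times(4h,5h])$.

By Lemma~\ref{lm:ex}~(iv) and Jensen's inequality, $\intom u_\eta$ is bounded below on bounded time intervals, uniformly in $\eta$. So $u>0$ by the strong maximum principle.

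Finally, let $\tau>0$. Lemma~\ref{lm:tau}, started at time $\frac92h$, gives
\[
 \|\tau v_t(5h)\|_\infty\le C(k)\big(\e^{-h/(4\tau)}+\tau^{3/16}\big)\le\tfrac12 .
\]
Thus \eqref{dormant} holds at time $5h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose $\mu_0$ so small that $k=\mu^{-1/7}$ is large enough for all the lemmata above. Define $\lambda$ by \eqref{lambda}, choose $\tau_0=\tau_0(k)$ accordingly, and put $h_0\defs5k^{-2}$. Since $\mu^2\le k^{-10}$, condition \eqref{restart} holds at $t_0=T_0=0$.

Suppose that $T_{j-1}$ has been defined and that \eqref{restart} holds at some $t_0\in(T_{j-1}-k^{-2},T_{j-1}]$. By Lemma~\ref{lm:smooth}, the limit solution is dormant at $t_0+h_0$. By Lemma~\ref{lm:ex}~(iii), it coincides from then on with the maximal classical solution, and the approximations converge to it locally uniformly. Lemma~\ref{lm:cycle} shows that this solution blows up at a finite time $T_j$, with
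\[
 \limsup_{t\nearrow T_j}\intom u\le\tfrac12k^{-10}\le\mu .
\]
Let $s_j\defs t_0+h_0+t_3$ be the time provided by Lemma~\ref{lm:born}. Since $t_3\ge300k^{-2}\ln k$, we have $T_{j-1}+2h_0\le s_j<T_j$. Moreover, $\intom u(\cdot,s_j)\ge4000\pi kr_0^2\ge1$. By Lemma~\ref{lm:cycle} and the locally uniform convergence, \eqref{restart} holds again at all times sufficiently close to $T_j$ from below. So the construction continues indefinitely. This proves (ii), (iii) and the lower bound in (i).

For the upper bound in (i), note that on $[s_j-k^{-2},s_j]$ the equation for $u$, viewed as a linear equation in divergence form, has coefficients bounded in terms of $k$. The mass is at least $1$ there. Harnack's inequality gives $u(\cdot,s_j)\ge c(k)>0$. Also $\intom u(\cdot,s_j)+\tau\intom v^2(\cdot,s_j)\le C(k)$.

The next dormant state is reached less than one time unit after $s_j$. By Lemma~\ref{lm:ex}~(iv) and Jensen's inequality, its mass is bounded below by a positive number depending only on $k$. The same is then true of $z(0)$ in the next cycle. Lemmata~\ref{lm:grow} and \ref{lm:cycle} therefore bound $T_{j+1}-T_j$ by a number $h_1=h_1(k)$.
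\end{proof}

\end{document}
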